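\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\one{\mathbf{1}}
\def\G{\mathcal{G}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}

\title{On the joint spectra of commuting nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary: 15B48, 15A29, secondary: 15A27, 15A18.}
\keywords{Commuting matrices, nonnegative matrices, joint spectrum, inverse eigenvalue problem, Boyle-Handelman theorem, Perron-Frobenius}

\begin{document}
\begin{abstract}
We determine the nonzero joint spectra of tuples of commuting positive matrices. A tuple of commuting real matrices is simultaneously similar to a tuple of positive matrices, after a nilpotent direct summand is added, if and only if it has a Perron joint eigenvalue and every monomial in the matrices has positive trace. This extends the positive case of the Boyle-Handelman theorem to any number of matrices. It also yields the closure of the set of nonzero joint spectra of commuting nonnegative matrices. When a trace vanishes, we find a new arithmetic obstruction, which shows that the direct analog of the Boyle-Handelman theorem for primitive matrices is false already for pairs.
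\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A classical theorem of Frobenius~\cite{Fro} says that the eigenvalues of commuting matrices $A_1,\ldots,A_r$ can be matched into points $\lambda=(\lambda_1,\ldots,\lambda_r)$, the joint eigenvalues, so that the eigenvalues of any polynomial $f(A_1,\ldots,A_r)$ are the numbers $f(\lambda)$. Katz, Schneider and Sergeev~\cite{KSS} proved versions of this theorem in max algebra and in nonnegative algebra. Their results show that nonnegativity restricts the matching: for example, commuting irreducible nonnegative matrices share a Perron vector, so their Perron roots are matched with each other. This leads to the inverse question. Which lists of points are the joint eigenvalues of commuting nonnegative matrices?

For $r=1$ this is the nonnegative inverse eigenvalue problem, surveyed in~\cite{JMPP}. It has a simple answer once zero eigenvalues are disregarded. Boyle and Handelman~\cite{BH91} proved that a self-conjugate list of nonzero numbers is the nonzero spectrum of a primitive matrix if and only if one of its entries exceeds the moduli of all the others, its power sums $s_k$ are nonnegative, and $s_k>0$ implies $s_{jk}>0$ for all $j\geq1$. Kim, Ormes and Roush~\cite{KOR} solved the problem over the integers, and Laffey~\cite{Laf} gave a constructive proof for positive power sums. For commuting families in a fixed dimension, see the work on Perron similarities~\cite{JP} and on algebras generated by positive matrices~\cite{Kol}. We have found no result of Boyle-Handelman type for $r\geq2$.

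We prove two such results here.

1. For commuting positive matrices the evident necessary conditions, namely a Perron joint eigenvalue and positive traces of all monomials, are sufficient. Moreover, the simultaneous similarity class can be prescribed up to a nilpotent summand (Theorem~\ref{t:main}).

2. For commuting primitive matrices the evident necessary conditions are not sufficient. If a product of two commuting nonnegative matrices has trace zero, then their joint eigenvalues satisfy a differential relation which bounds their transcendence degree (Theorem~\ref{t:der}).

When $r=1$, the spectral part of the first result is the positive case of the Boyle-Handelman theorem, and the part on similarity is an instance of their generalized spectral conjecture, see~\cite{BH93,BS}. Neither is used below. We do not bound the size of the nilpotent summand, and we do not obtain a complete criterion when some traces vanish.

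The difficulty for $r\geq 2$ is that the usual operations on a single matrix destroy commutativity. Polynomials in one matrix do commute, but their joint eigenvalues lie on a curve. We therefore use many curves, allow eigenvalues to have negative multiplicity, and finally remove the negative multiplicities by means of nilpotent matrices. Some ingredients have well-known ancestors. Truncated power series are used as in~\cite{KOR}, Lemma~\ref{l:glue} is a variant of Fiedler's gluing of Perron vectors~\cite{Fie}, and the passage to arbitrary similarity classes follows an idea of Minc~\cite{Min}. The bound on the transcendence degree is modeled on Mumford's argument for zero-cycles on surfaces~\cite{Mum}.

Section~\ref{s:joint} recalls the necessary conditions. In Section~\ref{s:approx} we approximate a given list by joint spectra of nonnegative matrices, and Section~\ref{s:comp} supplies the constructions which make the approximation exact. The main theorem and its consequences for nonnegative matrices are in Section~\ref{s:main}. Section~\ref{s:zero} treats vanishing traces, and Section~\ref{s:ex} contains examples.

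By a {\em system} we mean an $r$-tuple $Y=(Y_1,\ldots,Y_r)$ of pairwise commuting real square matrices. It is positive, nonnegative or nilpotent if every $Y_i$ is, and {\em diagonalizable} if the $Y_i$ are simultaneously diagonalizable over $\C$. Similarity of systems is simultaneous similarity over $\R$, and $\oplus$ denotes the direct sum. An {\em index} is a nonzero $k\in\N^r$, where $0\in\N$. We write $|k|=\sum_i k_i$, $Y^k=\prod_i Y_i^{k_i}$, and for $\lambda\in\C^r$ we write $\lambda^k=\prod_i\lambda_i^{k_i}$ and $\|\lambda\|_\infty=\max_i|\lambda_i|$. Inequalities and absolute values of matrices are entrywise, and $\one$ is a column of ones.

\section{The joint spectral problem}\label{s:joint}

We use the basic facts of Perron-Frobenius theory as found in~\cite{BP}. The matrices of a system can be simultaneously triangularized over $\C$, and the joint eigenvalues are read off the diagonals.

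A {\em signed list} is a finite formal sum $X=\sum n_\lambda[\lambda]$ of nonzero points of $\C^r$, with integer coefficients satisfying $n_{\bar\lambda}=n_\lambda$. We put $[0]=0$. If all $n_\lambda\geq0$, then $X$ is a {\em list}. The {\em moments} of $X$ are $s_k(X)=\sum n_\lambda\lambda^k$, where $k$ is an index. The {\em nonzero joint spectrum} $\sigma(Y)$ of a system is the list of its joint eigenvalues other than the origin, so that $s_k(\sigma(Y))=\tr Y^k$. Every list is the nonzero joint spectrum of a system with diagonal blocks of orders one and two.

We consider two conditions on a list $\Lambda$.
\begin{enumerate}
\item[(P)] $\Lambda$ contains a point $\rho$ of multiplicity one, with positive coordinates, such that $|\lambda_i|<\rho_i$ for all $i$ and all other points $\lambda$ of $\Lambda$.
\item[(T)] $s_k(\Lambda)>0$ for every index $k$.
\end{enumerate}
Under (P), the inequality in (T) is automatic for large $|k|$. So only finitely many moments have to be examined.

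\begin{proposition}\label{p:nec}
If $A$ is a positive system, then $\sigma(A)$ satisfies (P) and (T).
\end{proposition}
\begin{proof}
Each $A_i$ preserves the line spanned by the Perron vector of $A_1$. This vector is positive, so it is the Perron vector of each $A_i$, and (P) follows from Perron's theorem. Condition (T) is clear.
\end{proof}

We shall also need the following standard fact.

\begin{lemma}\label{l:degen}
Let $Y,Y'$ be systems of the same order with $\sigma(Y)=\sigma(Y')$. If $Y'$ is diagonalizable, then it is a limit of systems similar to $Y$.
\end{lemma}
\begin{proof}
The real and imaginary parts of a common eigenvector span an invariant subspace on which $Y$ is diagonalizable. By induction, $Y$ is similar to a block triangular system with diagonalizable diagonal blocks. Diagonal similarities make the other blocks tend to zero. The limit is diagonalizable and has the same joint eigenvalues as $Y'$. Hence it is similar to $Y'$ over $\C$, and therefore over $\R$.
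\end{proof}

\section{Approximation of joint spectra}\label{s:approx}

\subsection{Curves and a seminorm}

A number $c\in(0,1)$ is fixed in this section and the next. A {\em curve} is an $r$-tuple $p=(p_1,\ldots,p_r)$ of polynomials in one variable with nonnegative coefficients such that $p_i(0)=0$ and $p_i(1)\leq c$. We let $\deg p$ be the largest of $1$ and the degrees of the $p_i$. For a real square matrix $K$, the tuple $p(K)$ is a system.

A signed list $Z=\sum n_z[z]$ {\em in the disc} is a signed list of complex numbers with $|z|<1$. For such $Z$ we put
\[
s(Z)=(s_m(Z))_{m\geq1}\in\ell^1,\qquad \|Z\|=\sum_{m\geq1}|s_m(Z)|,\qquad p_*Z=\sum n_z[p(z)].
\]
Here $\ell^1$ is the space of real summable sequences, with unit vectors $e_1,e_2,\ldots$. On the group generated by all the $p_*Z$ we define
\[
\nu(X)=\inf\Big\{\sum_j \deg p^{(j)}\,\|Z_j\| \;:\; X=\sum_j p^{(j)}_*Z_j\Big\},
\]
where the sums are finite. Clearly $\nu(-X)=\nu(X)$ and $\nu(X+X')\leq\nu(X)+\nu(X')$. Let $\G$ be the complete metric abelian group obtained by dividing out the elements with $\nu=0$ and completing. We keep the notation $\nu$ on $\G$.

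Put $a_{mj}=(-1)^{m-j}\binom mj$. The $l$-th moment of $\sum_{j=1}^m a_{mj}[j\delta]$ is zero for $l<m$ and $m!\,\delta^m$ for $l=m$, and the absolute values of the higher moments sum to $O(\delta^{m+1})$. Hence, as $\delta\downarrow0$, for any integers $n(\delta)$,
\begin{equation}\label{e:dense}
n(\delta)\,m!\,\delta^m\to t\quad\text{implies}\quad s\Big(n(\delta)\sum_{j=1}^m a_{mj}[j\delta]\Big)\to te_m\ \text{ in }\ell^1 .
\end{equation}
So the sequences $s(Z)$ are dense in $\ell^1$. Since $\nu(p_*Z)\leq\deg p\,\|Z\|$, each curve defines an additive map $p_*\colon\ell^1\to\G$ with Lipschitz constant at most $\deg p$. For $s\in\ell^1$ and a real polynomial $f=\sum_{m\geq1}f_mz^m$ we write $\langle s,f\rangle=\sum s_mf_m$. Thus $s_k(p_*Z)=\langle s(Z),p^k\rangle$, where $p^k=\prod_ip_i^{k_i}$.

\begin{lemma}\label{l:point}
Let $\|\lambda\|_\infty<c_0\leq c$. Then there are a curve $p$ with all $p_i(1)\leq c_0$ and a point $z$ with $0<|z|<1$ such that $p(z)=\lambda$. The point $z$ is real if $\lambda$ is real.
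\end{lemma}
\begin{proof}
Choose $c'$ with $\|\lambda\|_\infty<c'<c_0$. Let $\omega$ be a primitive $n$-th root of unity such that all $\lambda_i/c'$ lie in the convex hull of its powers, taking $n=2$ if $\lambda$ is real. Write $\lambda_i=\sum_{j=1}^ng_{ij}\omega^j$ with $g_{ij}\geq0$ and $\sum_jg_{ij}=c'$. For $t<1$ close to $1$, the polynomials $p_i(\zeta)=\sum_jg_{ij}(\zeta/t)^j$ and the point $z=t\omega$ have the required properties.
\end{proof}

The next lemma allows us to work on lines which miss the origin.

\begin{lemma}\label{l:line}
Let $x,w\in\R_+^r$, $y_0,\ldots,y_J\geq0$ and $m\geq1$. There is a constant $C$ such that, for all small $\delta>0$ and all integers $n_j$ with $\sum_jn_j=0$,
\[
\nu\Big(\sum_jn_j[\delta(x+y_jw)]\Big)\leq C\Big(\delta\sum_{l=1}^m\Big|\sum_jn_jy_j^l\Big|+\delta^{m+1}\sum_j|n_j|\Big).
\]
\end{lemma}
\begin{proof}
Let $a\geq1$, and let $\delta$ be so small that all $z_j=-\frac12+a\delta y_j$ lie in $[-\frac12,-\frac14]$. Put $P(z)=\prod_{j=0}^J(z-z_j)$ and
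\[
p_i(z)=\Big(\delta x_i+\frac{z+1/2}{a}\,w_i\Big)\Big(1-\frac{P(z)}{P(0)}\Big)+\beta zP(z).
\]
Then $p(0)=0$ and $p(z_j)=\delta(x+y_jw)$. The first summand has degree at most $J+2$, and its coefficients are bounded by $C_1(\delta+1/a)$, with $C_1$ independent of $a$ and $\delta$. The coefficients of $z,\ldots,z^{J+2}$ in $zP(z)$ are at least $4^{-J-1}$. So for $\beta=4^{J+1}C_1(\delta+1/a)$ the coefficients of $p_i$ are nonnegative, and $p_i(1)=O(\delta+1/a)$. We fix $a$ so large that $p$ is a curve for all small $\delta$.

It remains to bound $\|Z\|$ for $Z=\sum_jn_j[z_j]$. In $s_q(Z)=\sum_j n_jz_j^q$, expand $z^q$ about $-\frac12$ by Taylor's formula to order $m$. The constant terms cancel. The $l$-th derivative of $z^q$ is at most $q^l2^{l-q}$ in absolute value on $[-\frac12,-\frac14]$. Summing over $q$ gives the stated bound.
\end{proof}

\subsection{Dependence on moments}

We now show that the element $p_*s$ of $\G$ can be computed from the numbers $\langle s,p^k\rangle$ by a rule which does not depend on the curve.

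For $x\in\R_+^r$ and $t\in\R$, define
\begin{equation}\label{e:psi}
\psi_m(x,t)=\lim_{\delta\downarrow0}\ n(\delta)\sum_{j=1}^ma_{mj}[j\delta x]\in\G,
\end{equation}
where $n(\delta)$ are any integers with $n(\delta)\,m!\,\delta^m\to t$. For $x=0$ this is zero. Otherwise put $b=\|x\|_\infty/c$ and let $p$ be the curve $z\mapsto zx/b$. By~\eqref{e:dense}, the limit exists and equals $p_*(tb^me_m)$. It follows that $\psi_m$ is additive in $t$ and that
\begin{equation}\label{e:prop}
\nu(\psi_m(x,t))\leq|t|\,(\|x\|_\infty/c)^m,\qquad \psi_m(ax,t)=\psi_m(x,a^mt)\quad(a>0).
\end{equation}
If $0<b<1$, then $[x]=p_*[b]$, and so $[x]=\sum_{l\geq1}\psi_l(x,1)$. Therefore
\begin{equation}\label{e:tail}
\nu\Big([x]-\sum_{l=1}^m\psi_l(x,1)\Big)=O(\|x\|_\infty^{m+1})\qquad(x\to0,\ x\in\R^r_+).
\end{equation}

\begin{lemma}\label{l:poly}
There are continuous additive maps $\Psi_k\colon\R\to\G$, one for each index $k$, such that
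\[
\psi_m(x,t)=\sum_{|k|=m}\Psi_k(tx^k)\qquad\text{for all } m\geq1,\ x\in\R_+^r,\ t\in\R.
\]
\end{lemma}
\begin{proof}
Fix $m$, and let $L_0,\ldots,L_m$ be the Lagrange polynomials for the nodes $0,\ldots,m$. We first claim that, for $x,w\in\R_+^r$ and $y\geq0$,
\begin{equation}\label{e:lagr}
\psi_m(x+yw,t)=\sum_{j=0}^m\psi_m(x+jw,\,tL_j(y)).
\end{equation}
In~\eqref{e:psi}, use $n_j=\lfloor tL_j(y)/(m!\,\delta^m)\rfloor$ for the terms on the right, and $n=\sum_jn_j$ for the term on the left. The difference of the two sides is then the limit of
\[
\sum_{i=1}^ma_{mi}\Big(n[i\delta(x+yw)]-\sum_{j=0}^mn_j[i\delta(x+jw)]\Big).
\]
We have $ny^l-\sum_jn_jj^l=O(1)$ for $1\leq l\leq m$, because $\sum_jL_j(y)j^l=y^l$. Also $n$ and the $n_j$ are $O(\delta^{-m})$. By Lemma~\ref{l:line}, each bracket has seminorm $O(\delta)$. This proves~\eqref{e:lagr}.

Applying~\eqref{e:lagr} in each coordinate, we obtain
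\[
\psi_m(x,t)=\sum_{\kappa\in\{0,\ldots,m\}^r}\psi_m(\kappa,tP_\kappa(x)),\qquad P_\kappa(x)=\prod_iL_{\kappa_i}(x_i).
\]
By Vandermonde's theorem, there are finitely many $b_j>0$ and $\beta_j\in\R$ such that $\sum_j\beta_j=1$ and $\sum_j\beta_jb_j^{\,l-m}=0$ for $0\leq l\leq rm$, $l\neq m$. By additivity and~\eqref{e:prop},
\[
\psi_m(x,t)=\sum_j\psi_m(b_jx,\beta_jb_j^{-m}t)=\sum_\kappa\psi_m\Big(\kappa,\,t\sum_j\beta_jb_j^{-m}P_\kappa(b_jx)\Big).
\]
The inner sum is the homogeneous part $\sum_{|k|=m}g_{\kappa k}x^k$ of $P_\kappa$ of degree $m$. So we may take $\Psi_k(t)=\sum_\kappa\psi_m(\kappa,g_{\kappa k}t)$ for $|k|=m$. These maps are continuous by~\eqref{e:prop}.
\end{proof}

\begin{proposition}\label{p:mom}
For every curve $p$ and every finitely supported $s\in\ell^1$,
\[
p_*s=\sum_k\Psi_k(\langle s,p^k\rangle).
\]
\end{proposition}
\begin{proof}
The sum is finite because $z^{|k|}$ divides $p^k$. By additivity we may assume $s=te_m$. With $n(\delta)$ as in~\eqref{e:dense}, we have $p_*s=\lim n(\delta)\sum_ja_{mj}[p(j\delta)]$. The points $p(j\delta)$ lie in $\R_+^r$ and are $O(\delta)$, while $n(\delta)=O(\delta^{-m})$. Hence~\eqref{e:tail} and Lemma~\ref{l:poly} give
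\[
p_*s=\lim_{\delta\downarrow0}\sum_{|k|\leq m}\Psi_k\Big(n(\delta)\sum_ja_{mj}\,p(j\delta)^k\Big).
\]
By~\eqref{e:dense}, the argument of $\Psi_k$ tends to $\langle te_m,p^k\rangle$.
\end{proof}

\subsection{Approximation by nonnegative systems}

Let $\mathcal B$ be the class of diagonalizable nonnegative systems $B$ for which all row and column sums of every $B_i$ are at most $c$, and $\nu(\sigma(B))$ is defined. This class is closed under direct sums.

\begin{theorem}\label{t:approx}
Let $0<c_0<c_1<c$, and let $\Delta$ be a list whose points satisfy $\|\lambda\|_\infty<c_0$. Suppose that $X=[c_1\one]+\Delta$ satisfies (T). Then for every $\eps>0$ there is $B\in\mathcal B$ with $\nu(X-\sigma(B))<\eps$.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be the closure of $\{\sigma(B):B\in\mathcal B\}$ in $\G$. It is closed under addition, and we must show that $X\in\mathcal S$.

We first prove that $\Psi_k(\tau)\in\mathcal S$ for every index $k$ and every $\tau>0$. Put $g=|k|+1$, $a_i=g^r+g^{i-1}$ and $m=\sum_ia_ik_i$. Then $k$ is the only index $k'$ with $\sum_ia_ik'_i=m$. Indeed, the sum exceeds $m$ if $|k'|\geq g$, and otherwise its digits in base $g$ are $k_1',\ldots,k_r',|k'|$. For the curve $p(z)=(cz^{a_1},\ldots,cz^{a_r})$ and $t=\tau c^{-|k|}$, Proposition~\ref{p:mom} therefore gives $p_*(te_m)=\Psi_k(\tau)$. Let $R$ be the direct sum of $n$ copies of $\delta\Pi_m$, where $\Pi_m$ is the cyclic permutation matrix of order $m$ and $nm\delta^m=t$. As $n\to\infty$, the sequence $(\tr R^l)_{l\geq1}$ tends to $te_m$ in $\ell^1$. Since $p(R)\in\mathcal B$ for large $n$, the claim follows.

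Next, by Lemma~\ref{l:point}, we can write $\Delta=\sum_jp^{(j)}_*Z_j$, where all $p^{(j)}_i(1)\leq c_0$ and the $Z_j$ are lists in the disc having altogether as many points as $\Delta$, say $d$. Also $[c_1\one]$ is the image of $[c_1/c]$ under the curve $z\mapsto cz\one$. Truncate the moment sequences of these lists after the $L$-th term, and apply Proposition~\ref{p:mom}. We obtain
\[
X=\lim_{L\to\infty}\sum_{|k|\leq L}\Psi_k(c_1^{|k|}+\tau_k^L),\qquad
\tau_k^L=\sum_j\Big\langle\sum_{m\leq L}s_m(Z_j)e_m,\ (p^{(j)})^k\Big\rangle .
\]
The coefficients of $(p^{(j)})^k$ are nonnegative with sum at most $c_0^{|k|}$, so $|\tau_k^L|\leq dc_0^{|k|}$. Hence $c_1^{|k|}+\tau_k^L>0$ for all $L$ and all but finitely many $k$. For each remaining $k$ and all large $L$, this number equals $s_k(X)>0$. Thus the sum belongs to $\mathcal S$ for large $L$, and so does its limit.
\end{proof}

We shall use the smallness of $\nu$ in the following form.

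\begin{lemma}\label{l:split}
If $\nu(X)<\eps$, then
\[
X=\sum_\alpha p^{(\alpha)}_*F_\alpha-\sum_\beta q^{(\beta)}_*G_\beta,\qquad
\sum_\alpha\deg p^{(\alpha)}\|F_\alpha\|+\sum_\beta\deg q^{(\beta)}\|G_\beta\|<\eps,
\]
for finitely many curves and nonempty lists $F_\alpha,G_\beta$ in the disc, where no $F_\alpha$ has a repeated point.
\end{lemma}
\begin{proof}
Consider one signed list $Z$ in a decomposition of $X$ witnessing $\nu(X)<\eps$. For each real point $z$, or conjugate pair $z,\bar z$, in the positive part of $Z$, counted with multiplicity, form the list $F$ of its products with all $n$-th roots of unity. If $n$ is a large prime, then $F$ has no repeated point, and $\|F\|\leq2n|z|^n/(1-|z|^n)$ is as small as we please. Now $G=\sum F-Z$ is a list, and $\|G\|\leq\|Z\|+\sum\|F\|$. Replace $Z$ by $\sum F-G$, omitting $G$ if it is empty.
\end{proof}

\section{Companion matrices and nilpotent systems}\label{s:comp}

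\subsection{Weights}

A {\em weight} for a system $Y$ is a pair $(u,v)$, consisting of a positive column and a positive row, such that
\[
|Y_i|u\leq cu,\qquad v|Y_i|\leq cv,\qquad Y_i\geq-uv\qquad(i=1,\ldots,r).
\]
Its {\em size} is the number $vu$. Concatenating weights gives a weight for the direct sum, and the sizes add. A system in $\mathcal B$ has weights $(\delta\one,\one^T)$ of arbitrarily small size.

For a signed list $Z=\sum n_z[z]$ in the disc, write
\[
f_Z(t)=\prod_z(1-zt)^{n_z}=\exp\Big(-\sum_{m\geq1}\frac{s_m(Z)}{m}t^m\Big)=1-\sum_{j\geq1}h_jt^j.
\]
Let $K_n(Z)$ be the $n\times n$ matrix with first column $(h_1,\ldots,h_n)^T$, ones on the superdiagonal, and zeros elsewhere. For $K=K_n(Z)$ we have
\begin{equation}\label{e:comp}
\det(I-tK)=1-\sum_{j\leq n}h_jt^j,\qquad e_1^T(I-tK)^{-1}=\frac{(1,t,\ldots,t^{n-1})}{\det(I-tK)}.
\end{equation}
If $Z$ is a list of $n$ points, we write $K(Z)=K_n(Z)$. This matrix has spectrum $Z$, so $\sigma(p(K(Z)))=p_*Z$ for every curve $p$.

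\begin{lemma}\label{l:weight}
Let $Z\neq0$, $\|Z\|\leq\frac14$, $0<\xi<1$ and $K=K_n(Z)$. Put
\[
u_j=\sum_{l\geq j}|h_l|+(1-\xi)\|Z\|\,\xi^j\quad(1\leq j\leq n),\qquad v=\one^T.
\]
Then $|K|u\leq u$ and $v|K|\leq v$. For every curve $p$, the pair $((\deg p)u,v)$ is a weight for $p(K)$ of size at most $3\deg p\,\|Z\|$.
\end{lemma}
\begin{proof}
The coefficients of $f_Z$ are dominated by those of $\exp(\sum_m|s_m(Z)|t^m/m)$. Differentiating at $t=1$ gives $\sum_jj|h_j|\leq\|Z\|e^{\|Z\|}\leq2\|Z\|$. Hence $vu\leq3\|Z\|<1$. In particular $u_1\leq1$, and the two inequalities for $|K|$ follow by inspection. They imply the corresponding inequalities for $p_i(K)$, with the factor $c$.

Write $K=K^+-K^-$, with positive and negative parts $K^\pm$. Then $K^-\leq uv$, and so
\[
-K^m\leq|K|^m-(K^+)^m=\sum_{a=0}^{m-1}|K|^aK^-(K^+)^{m-1-a}\leq m\,uv.
\]
Therefore $p_i(K)\geq-(\deg p)\,uv$.
\end{proof}

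\subsection{Subtraction of a list}

The next lemma gives a meaning to negative multiplicities: a list of small norm can be approximately split off from a nilpotent system. It is essential that the bound on the size of the weight does not depend on the accuracy $\eta$.

\begin{lemma}\label{l:sub}
Let $G$ be a nonempty list in the disc with $\|G\|\leq\frac14$, let $H=K(G)$, and let $q$ be a curve. For every $\eta>0$ there are a system $Y$ with a weight $(u,v)$ of size at most $3\deg q\,\|G\|$, and a nilpotent system $N$, such that
\[
|N_i-q_i(H)\oplus Y_i|\leq\eta\begin{pmatrix}\one\\u\end{pmatrix}\begin{pmatrix}\one^T&v\end{pmatrix}\qquad(i=1,\ldots,r).
\]
\end{lemma}
\begin{proof}
Let $g$ be the order of $H$. Choose $\xi_0<\xi_1<\xi<1$ such that $\xi_0$ exceeds the moduli of the points of $G$. The coefficients $h_j$ associated with $f_{-G}=1/f_G$ are $O(\xi_0^j)$. For $K=K_n(-G)$, it follows from~\eqref{e:comp} that
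\[
f_G(t)\det(I-tK)=1+f_G(t)\sum_{j>n}h_jt^j=1+t^{n+1}\sum_{j=1}^gb_jt^{j-1},
\]
where $b_j=O(\xi_0^n)$ as $n\to\infty$. Put $y=\xi_1^n$, $x=(b_1,\ldots,b_g)^T/y$ and
\[
D=\begin{pmatrix}H&xe_1^T\\ y\,e_ne_1^T&K\end{pmatrix}.
\]
Taking a Schur complement and applying~\eqref{e:comp} to both $H$ and $K$, we find
\[
\det(I-tD)=f_G(t)\det(I-tK)-y\,t^{n+1}\sum_{j=1}^gx_jt^{j-1}=1.
\]
Thus $D$ is nilpotent, and so is the system $N=q(D)$. Let $Y=q(K)$.

Take $u,v$ from Lemma~\ref{l:weight}, applied to $-G$ and $\xi$, and put $\tilde u=(\one^T,u^T)^T$ and $\tilde v=(\one^T,v)$. As $n\to\infty$ we have $x\to0$ and $y/u_n\to0$. So $D_0=H\oplus K$ satisfies $|D-D_0|\leq\eta_n\tilde u\tilde v$ with $\eta_n\to0$. Moreover, $|D_0|\tilde u\leq C\tilde u$, $\tilde v|D_0|\leq C\tilde v$ and $\tilde v\tilde u\leq C$ for a constant $C$ independent of $n$. Expanding the powers of $D=D_0+(D-D_0)$ gives $|q_i(D)-q_i(D_0)|\leq C'\eta_n\tilde u\tilde v$, with $C'$ independent of $n$. It remains to take $n$ large and to replace $u$ by $(\deg q)u$.
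\end{proof}

\subsection{Absorption of negative entries}

Put $\theta=1-c$ and $\eta_0=\frac{\theta}{4}(1+4/\theta)^{-4}$.

\begin{lemma}\label{l:glue}
Let $A$ be a square matrix and $\pi$ a positive row such that $\pi\one=1$, $A\one=\one$, $\pi A=\pi$ and $A\geq\theta\one\pi$. Let $Y$ be a system with a weight $(u,v)$ of size at most $\theta^2/8$. Put $\tilde u=(\one^T,u^T)^T$ and $\tilde v=(\pi,v)$. Then every system $W$ satisfying
\[
|W_i-A\oplus Y_i|\leq\eta_0\,\tilde u\tilde v\qquad(i=1,\ldots,r)
\]
is similar to a positive system.
\end{lemma}
\begin{proof}
Let $\kappa=2/\theta$ and
\[
T=\begin{pmatrix}I&-\one v\\0&I\end{pmatrix}\begin{pmatrix}I&0\\ \kappa u\pi&I\end{pmatrix}.
\]
With $a_i=\kappa(I-Y_i)u$, $b_i=v(I-Y_i)$ and $\tau_i=va_i$, multiplication gives
\[
T(A\oplus Y_i)T^{-1}=\begin{pmatrix}A-\tau_i\one\pi&\one(b_i-\tau_iv)\\ a_i\pi&Y_i+a_iv\end{pmatrix}.
\]
We have $2u\leq a_i\leq2\kappa u$, $b_i\geq\theta v$ and $0<\tau_i\leq\theta/2$. Hence this matrix is at least $\frac\theta2\tilde u\tilde v$.

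The two factors of $T$ and their inverses are bounded in absolute value by $I+\kappa\tilde u\tilde v$, and $\tilde v\tilde u\leq2$. Therefore
\[
|T(W_i-A\oplus Y_i)T^{-1}|\leq\eta_0(1+2\kappa)^4\,\tilde u\tilde v=\tfrac\theta4\tilde u\tilde v,
\]
and all $TW_iT^{-1}$ are positive.
\end{proof}

\section{Realization of joint spectra}\label{s:main}

\subsection{Positive matrices}

We can now prove the main result of the paper.

\begin{theorem}\label{t:main}
Let $M=(M_1,\ldots,M_r)$ be pairwise commuting real matrices. The following statements are equivalent:
\begin{enumerate}[(i)]
\item There are pairwise commuting nilpotent real matrices $N_1,\ldots,N_r$ and an invertible real matrix $S$ such that all the matrices $S(M_i\oplus N_i)S^{-1}$ are positive.
\item The nonzero joint spectrum of $M$ satisfies (P) and (T).
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{p:nec}, (i) implies (ii). Assume (ii). After dividing $M_i$ by $\rho_i$, we have $\sigma(M)=[\one]+\Delta$, and there is $c_0\in(0,1)$ with $\|\lambda\|_\infty<c_0$ on $\Delta$. For all but finitely many $k$ we have $|s_k(\Delta)|<c_0^{|k|}$, and for the others $1+s_k(\Delta)>0$. So we can choose $c_1\in(c_0,1)$ such that $X=[c_1\one]+\Delta$ satisfies (T). Fix $c\in(c_1,1)$, define $\theta$ and $\eta_0$ as above, and put $\eps=\theta^2/32$.

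{\em Step 1: an approximate realization.} Let
\[
A=c_1\Pi_L+(1-c_1)\one\pi,\qquad\pi=\one^T/L,
\]
where $\Pi_L$ is the cyclic permutation matrix of order $L$. This matrix satisfies the hypotheses of Lemma~\ref{l:glue}. The system $\hat A=(A,\ldots,A)$ is diagonalizable, and
\[
\sigma(M)-\sigma(\hat A)=X-\sum_{\omega^L=1}[c_1\omega\one].
\]
Using the curve $z\mapsto cz\one$, we see that the last sum has seminorm at most $L\sum_{j\geq1}(c_1/c)^{jL}$, which tends to zero as $L\to\infty$. By Theorem~\ref{t:approx}, we can therefore fix $L$ and $B\in\mathcal B$ such that $\nu(\sigma(M)-\sigma(\hat A)-\sigma(B))<\eps$. Lemma~\ref{l:split} then gives an exact identity of lists
\begin{equation}\label{e:exact}
\sigma(M)+\sum_\beta q^{(\beta)}_*G_\beta=\sigma(\hat A)+\sigma(B)+\sum_\alpha p^{(\alpha)}_*F_\alpha,
\end{equation}
with $\sum_\alpha\deg p^{(\alpha)}\|F_\alpha\|+\sum_\beta\deg q^{(\beta)}\|G_\beta\|<\eps$.

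{\em Step 2: comparison of the two sides.} Define
\[
M'=M\oplus0\oplus\bigoplus_\beta q^{(\beta)}(K(G_\beta)),\qquad
Y'=B\oplus0\oplus\bigoplus_\alpha p^{(\alpha)}(K(F_\alpha)),
\]
where the zero blocks are chosen so that $M'$ and $\hat A\oplus Y'$ have the same order. By~\eqref{e:exact}, these two systems have the same nonzero joint spectrum. The second is diagonalizable, because no $F_\alpha$ has a repeated point. By Lemma~\ref{l:weight}, $Y'$ has a weight $(u',v')$ of size at most $\eps+3\sum_\alpha\deg p^{(\alpha)}\|F_\alpha\|$. Put $u^*=(\one^T,u'^T)^T$ and $v^*=(\pi,v')$. By Lemma~\ref{l:degen}, we can fix an invertible matrix $S_0$ with
\begin{equation}\label{e:close}
|S_0M_i'S_0^{-1}-A\oplus Y_i'|\leq\tfrac12\eta_0\,u^*v^*\qquad(i=1,\ldots,r).
\end{equation}

{\em Step 3: removal of the lists $G_\beta$.} Let $\eta>0$. Apply Lemma~\ref{l:sub} to each pair $G_\beta,q^{(\beta)}$, obtaining systems $Y^{(\beta)}$ and nilpotent systems $N^{(\beta)}$. Let $Y''=\bigoplus_\beta Y^{(\beta)}$, with the concatenated weight $(u'',v'')$, and let $N=0\oplus\bigoplus_\beta N^{(\beta)}$, with the same zero block as in $M'$. After a permutation of coordinates, $M_i\oplus N_i$ takes the form $(M_i'\oplus Y_i'')+E_i$, where
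\[
|E_i|\leq\eta\begin{pmatrix}\one\\u''\end{pmatrix}\begin{pmatrix}\one^T&v''\end{pmatrix}.
\]
Now conjugate by $S_0\oplus I$. Choose $C\geq1$ with $|S_0|\one\leq Cu^*$ and $\one^T|S_0^{-1}|\leq Cv^*$. This constant does not depend on $\eta$. By~\eqref{e:close}, $M\oplus N$ is similar to a system $W$ with
\[
|W_i-A\oplus Y_i'\oplus Y_i''|\leq\big(\tfrac12\eta_0+C^2\eta\big)\begin{pmatrix}u^*\\u''\end{pmatrix}\begin{pmatrix}v^*&v''\end{pmatrix}.
\]
The concatenated weight of $Y'\oplus Y''$ has size at most $4\eps=\theta^2/8$, whatever the value of $\eta$. Taking $\eta=\eta_0/(2C^2)$, we conclude from Lemma~\ref{l:glue} that $W$ is similar to a positive system.
\end{proof}

In terms of eigenvalues alone, the theorem reads as follows.

\begin{corollary}\label{c:list}
A list in $\C^r$ is the nonzero joint spectrum of $r$ commuting positive matrices if and only if it satisfies (P) and (T).
\end{corollary}

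\subsection{Nonnegative matrices}

Call a list {\em realizable} if it is the nonzero joint spectrum of a nonnegative system. With the help of Frobenius normal forms we can describe the closure of the set of realizable lists.

\begin{corollary}\label{c:closure}
For a list $\Lambda$ of $d$ points, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda$ is a limit of realizable lists of $d$ points.
\item $\Lambda$ is a sum of lists $\Gamma$, each of which has nonnegative moments and contains a point $\rho\in\R_+^r$ with $|\lambda_i|\leq\rho_i$ for all $i$ and all $\lambda$ in $\Gamma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $A$ be a nonnegative system. As in~\cite{KSS}, put $A_1+\cdots+A_r$ in Frobenius form and partition the $A_i$ conformally. The diagonal blocks in any one position form a system whose sum is irreducible. The Perron vector of this sum is a positive common eigenvector, so the spectral radii of the blocks form a joint eigenvalue $\rho$. Thus every realizable list satisfies (ii). Condition (ii) passes to limits, since along a subsequence the summands have constant lengths and converge.

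Conversely, assume (ii). In each $\Gamma$, replace one copy of $\rho$ by $\rho+\delta\one$, where $\delta>0$. The new lists satisfy (P) and (T). Realize them by Corollary~\ref{c:list}, take the direct sum, and let $\delta\to0$.
\end{proof}

\section{Vanishing traces}\label{s:zero}

In view of~\cite{BH91}, one might expect that (P) suffices for realizability when all moments are nonnegative and $s_k>0$ implies $s_{jk}>0$. We show that this is false for $r\geq2$.

Recall that a {\em derivation} of a field is an additive map $\partial$ of the field to itself such that $\partial(xy)=x\,\partial y+y\,\partial x$. If $F\subset\C$ is a finitely generated field, its derivations form a vector space over $F$ whose dimension is the transcendence degree of $F$ over $\Q$, and each of them extends to $\C$, see~\cite[Chapter~VIII]{Lan}.

\begin{theorem}\label{t:der}
Let $A,B$ be commuting nonnegative matrices with $\tr AB=0$, and let $(\alpha_j,\beta_j)$, $j=1,\ldots,d$, be their nonzero joint eigenvalues. Then
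\begin{enumerate}[(i)]
\item $\sum_j\alpha_j\,\partial\beta_j=0$ for every derivation $\partial$ of $\C$;
\item The field $F=\Q(\alpha_1,\beta_1,\ldots,\alpha_d,\beta_d)$ has transcendence degree at most $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Apply $\partial$ to matrices entrywise. By nonnegativity, $a_{ij}b_{ji}=0$ for all $i,j$. Hence $a_{ij}\,\partial b_{ji}=0$ for all $i,j$, and so $\tr(A\,\partial B)=0$. Write $A=STS^{-1}$ and $B=SUS^{-1}$ with $T,U$ upper triangular, and put $V=S^{-1}\partial S$. Then $\partial B=S(\partial U+VU-UV)S^{-1}$. Since $TU=UT$,
\[
0=\tr(A\,\partial B)=\tr(T\,\partial U)+\tr((UT-TU)V)=\sum_j\alpha_j\,\partial\beta_j .
\]

(ii) Let $\partial,\partial'$ be derivations of $F$. Applying (i) to $\partial$, $\partial'$ and their commutator, we obtain
\[
0=\partial\sum_j\alpha_j\,\partial'\beta_j-\partial'\sum_j\alpha_j\,\partial\beta_j-\sum_j\alpha_j\,[\partial,\partial']\beta_j
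=\sum_j(\partial\alpha_j\,\partial'\beta_j-\partial'\alpha_j\,\partial\beta_j).
\]
Thus the injective $F$-linear map $\partial\mapsto(\partial\alpha_j,\partial\beta_j)_{j\leq d}$ has an image which is isotropic for the standard symplectic form on $F^{2d}$. Such a subspace has dimension at most $d$.
\end{proof}

\begin{remark}
{\rm For a nonnegative system with $\tr A^{k+l}=0$, where $k,l$ are indices, the theorem applies to the pair $A^k,A^l$. If $r=1$, the resulting relation is a multiple of $\partial(\tr A^{k+l})=0$, so it is no restriction. For $r=2$ it is a strong one. Real lists of $d\geq2$ points with $s_{(1,1)}=0$ depend on $2d-1$ parameters, and by (ii) almost none of them is realizable.}
\end{remark}

Derivations vanish on algebraic numbers. We do not know whether the conditions stated at the beginning of this section are sufficient for lists with algebraic coordinates.

\section{Examples of joint spectra}\label{s:ex}

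Both theorems can be seen at work in the family
\[
\Lambda(a,b)=[(1,1)]+[(a,-b)]+[(-a,b)],\qquad0<a,b<1.
\]
These lists satisfy (P), and their moments are
\[
s_{(k,l)}=1+\big((-1)^k+(-1)^l\big)a^kb^l.
\]

\begin{example}
{\rm For all $a,b$, each of the coordinate lists $(1,a,-a)$ and $(1,-b,b)$ is the nonzero spectrum of a positive matrix. The smallest joint moment is $s_{(1,1)}=1-2ab$. By Corollary~\ref{c:list}, the two lists can be realized by commuting positive matrices, with the given matching, exactly when $2ab<1$. If $2ab>1$, then $\Lambda(a,b)$ is not realizable.}
\end{example}

\begin{example}
{\rm Let $2ab=1$. Then $s_{(1,1)}=0$ and all other moments are positive. By the Boyle-Handelman theorem, the values of any nonconstant monomial on $\Lambda(a,b)$ form the nonzero spectrum of a primitive matrix. However,
\[
\sum_j\alpha_j\,\partial\beta_j=-2a\,\partial b .
\]
If $b$ is transcendental, then some derivation has $\partial b=1$. By Theorem~\ref{t:der}, $\Lambda(a,b)$ is then not the nonzero joint spectrum of any pair of commuting nonnegative matrices, of any order. So every point of the square $0<a,b<1$ below the hyperbola $2ab=1$ is realizable, while at most countably many points on it are. In particular, the set of realizable lists in Corollary~\ref{c:closure} is not closed, even among lists satisfying (P).}
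\end{example}

\end{document}
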